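# Domains and Event Structures for Fusions in Adhesive Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak prime domains are the partial orders of configurations of unstable event structures. They were introduced as the semantics of graph rewriting with rules that merge items. We determine how far this correspondence extends. First, their coreflection with event structures extends to an adjunction on all bounded complete finitary domains whose irreducibles are weak primes, with neither coherence nor interchangeability assumed. Second, weak prime domains are exactly the trace domains of well-switching grammars in $\mathcal M$-adhesive categories with pushouts, which include all toposes. Third, this fails for arbitrary adhesive categories, and we characterise exactly the larger class of domains that arises there. Finally, without well-switching the correspondence fails already for graphs. A refined notion of independence restores it for all consuming left-linear rules over presheaves.

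**Index Terms.** Event structures, fusions, adhesive categories, graph rewriting.

## I. Introduction

The duality between prime event structures and prime algebraic domains [4] provides a concurrent semantics when each step of a computation has a unique set of causes. This uniqueness is lost when steps can merge parts of the state. Consider a graph with an edge from $u$ to $v$, and two independent rules that both merge $u$ and $v$. A third rule that needs a loop is enabled by either of them, and depends on neither in particular.

Baldan, Corradini and Gadducci [1], [2] introduced *weak prime domains* for such situations. Their main result is a coreflection between these domains and general event structures, which restricts to an equivalence with the *connected* event structures. They further identify weak prime domains with the domains of traces of graph grammars with fusions.

Double-pushout rewriting, however, is usually developed in adhesive categories [5], where linear rules have a well-understood concurrent semantics [6]. For left-linear rules, which may merge items, the most general results we know are those of Baldan, Castelnovo, Corradini and Gadducci [3]. They single out the *well-switching* systems, in which independent steps can be swapped in a unique way, and obtain canonical forms for sequences of swaps. This leads to two questions. Do the traces of a well-switching grammar always form a weak prime domain? If not, which domains do they form?

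The answer depends on the existence of pushouts. If the right legs of the rules have pushouts along all arrows, then the traces form a weak prime domain, in any $\mathcal M$-adhesive category (Theorem 13). No finiteness of objects or stability of these pushouts is needed.

In an arbitrary adhesive category two things can go wrong. Three fusions may be possible in pairs but not together. More seriously, a step carried around a cycle of independent steps may come back as a different step, and then no event structure describes the computations. We characterise the resulting domains exactly, as the *tame lax prime* ones (Theorem 19). To relate them to event structures, we extend the main theorem of [1] to an adjunction that assumes neither coherence nor interchangeability (Theorem 5).

The well-switching hypothesis cannot simply be dropped. We give a graph grammar with four rules that refutes the theorem on graph grammars as stated in [1]. We then repair that theorem for all consuming left-linear rules in all presheaf categories (Theorem 21).

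Section II fixes the terminology and Section III extends the duality. Sections IV and V treat grammars with and without pushouts. Section VI considers grammars that are not well-switching, and Section VII discusses related work.

## II. Background: Domains, Event Structures and Rewriting

### A. Event Structures and Domains

An *event structure* (ES) $\langle E,\vdash,\#\rangle$ has an enabling relation $X\vdash e$, monotone in the finite set $X$, and a binary conflict relation $\#$. A *configuration* is a conflict-free set $C$ in which every event ends a finite sequence of events of $C$, each enabled by the set of its predecessors. As in [1], all ES are *live*: conflict is irreflexive, and two events are in conflict exactly when no configuration contains both.

A *morphism* is a partial function that reflects conflict, identifies only equal or conflicting events, and preserves enabling by configurations. We write $\mathsf{ES}$ for the resulting category and $\mathcal D(E)$ for the configurations of $E$, ordered by inclusion.

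A *b-domain* $D$ is the ideal completion of a poset $\mathsf K(D)$ that has a least element, finite principal ideals, and joins of *consistent* (bounded) pairs. The elements of $\mathsf K(D)$ are called *compact*. The domain is *coherent* if pairwise consistent sets are consistent. We write $\prec$ for the covering relation. An *irreducible* is a compact element $i$ that covers exactly one element $p(i)$. Every element is the join of the irreducibles below it.

A *morphism* $f$ of b-domains preserves $\preceq$ and consistent joins, and satisfies $f(d\sqcap d')=f(d)\sqcap f(d')$ whenever $d,d'$ are consistent and $d\sqcap d'\preceq d$. Taking direct images makes $\mathcal D$ a functor [1].

**Definition 1 (weak prime domain).** Two consistent irreducibles are *interchangeable*, written $i\leftrightarrow i'$, if
$$i\sqcup p(i')=p(i)\sqcup i'\neq p(i)\sqcup p(i').$$
An irreducible $i$ is a *weak prime* if, whenever $i\sqsubseteq\bigsqcup X$, some $i'\leftrightarrow i$ lies below a member of $X$. A *weak prime domain* is a coherent b-domain whose irreducibles are weak primes and satisfy:

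- **(I1)** if $i\leftrightarrow^* i'$ and $p(i),p(i')$ are consistent, then $i\leftrightarrow i'$;
- **(I2)** if $i\leftrightarrow^* i'$, $j\leftrightarrow^* j'$, and $\{i',j'\}$, $\{p(i),j\}$, $\{i,p(j)\}$ are consistent, then so is $\{i,j\}$.

The inequality is absent from [1], but it is needed. Take a conflict-free ES in which $s,t$ are initially enabled, $a$ is enabled by $s$ or $b$, and $b$ is enabled by $t$ or $a$. The irreducibles $\{s,a,b\}$ and $\{t,b,a\}$ satisfy the equation, although they add different events. As we recall, the journal version [2] makes this amendment, and we claim no credit for it.

### B. Left-Linear Rewriting

We work in an $\mathcal M$-adhesive category in the sense of [3]. Thus $\mathcal M$ is a class of monos that contains the isomorphisms and is stable under composition, pullback and pushout, and pullbacks and pushouts along $\mathcal M$ exist. "Subobject" means $\mathcal M$-subobject, and an arrow *lands in* a subobject if it factors through it. We use the following standard facts [3], [5].

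- **(A1)** Pushouts along $\mathcal M$ are pullbacks.
- **(A2)** They are stable under pullback along $\mathcal M$.
- **(A3)** Pushout complements along $\mathcal M$ are unique up to isomorphism.
- **(A4)** In an adhesive category, where $\mathcal M$ consists of all monos, binary unions of subobjects exist and are stable under pullback.

A *grammar* $\mathcal G$ consists of a start object $G_0$ and a set of *rules* $L\xleftarrow{l}K\xrightarrow{r}R$ with $l\in\mathcal M$. As in [1], rules are *consuming*: $l$ is not invertible.

Given an arrow $K\to P$, we write $P[L]$ and $P[R]$ for its pushouts with $l$ and $r$. The first always exists, while the second may not. A *step* $a$ from $G$, with *context* $D_a$, is a span
$$G=D_a[L_a]\ \longleftarrow\ D_a\ \longrightarrow\ D_a[R_a]=H_a .$$
Its *match* is $L_a\to G$ and its *comatch* is $R_a\to H_a$. Steps and derivations are taken up to isomorphisms that fix their source. By (A3), a step is determined by its rule and match.

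Two steps $a,b$ from $G$ are *parallel independent* if the match of each lands in the context of the other. By (A1) they are then distinct. By (A2), the intersection $P=D_a\cap D_b$ satisfies $D_a=P[L_b]$ and $D_b=P[L_a]$.

The two steps *commute* if moreover $P[R_a]$, $P[R_b]$ and $P[R_a][R_b]$ exist. Then $H_a=P[R_a][L_b]$, so there is a *residual* step $b/a$ with context $P[R_a]$. A *switch* replaces $a\,(b/a)$ by $b\,(a/b)$ in a derivation, identifying $P[R_a][R_b]$ with $P[R_b][R_a]$ canonically.

Switches generate an equivalence $\equiv$, whose classes are called *traces*. We put $x\sqsubseteq y$ if $xu\equiv y$ for some $u$. The ideal completion of the poset of traces from $G_0$ is denoted by $\mathcal D(\mathcal G)$.

**Definition 2 (well-switching).** An *independence pair* for consecutive steps $a\,c$ consists of lifts $R_a\to D_c$ and $L_c\to D_a$ of the comatch of $a$ and the match of $c$. A grammar is *well-switching* if, whenever two consecutive steps from any object have an independence pair,

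1. the pair is unique, and
2. $c=b/a$ for some step $b$ that commutes with $a$.

Condition 2 asks that the steps can be swapped by the usual Church–Rosser construction. When right legs have all pushouts, parallel independent steps commute, and the condition just says that the steps are switchable in the sense of [3].

For presheaves, condition 2 is automatic. Indeed, let $P$ be the preimage of $D_c$ in $D_a$. The arrow $D_a\to H_a$ restricts to a bijection between the complements of $P$ and $D_c$. Hence $D_a=P[L_c]$, and we can take for $b$ the step with context $P[L_a]$.

## III. Lax Prime Domains and Event Structures

We drop coherence, (I1) and (I2) from Definition 1, and show that event structures can still be extracted in a universal way.

**Definition 3 (lax prime domain).** A b-domain is *lax prime* if all its irreducibles are weak primes. A $\leftrightarrow^*$-class $[i]$ is *tame* if any two consistent members are interchangeable. A lax prime domain is *tame* if all its classes are.

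For a lax prime domain $D$, let $\lambda_D(d)$ be the set of tame classes with a member below $d$. By weak primality, $\lambda_D$ maps consistent joins to unions.

Suppose that $d$ and an irreducible $i$ are consistent, with
$$p(i)\sqsubseteq d,\qquad i\not\sqsubseteq d. \tag{1}$$
If $[i]$ is not tame, then $\lambda_D(d\sqcup i)=\lambda_D(d)$. If it is tame, then $\lambda_D(d\sqcup i)=\lambda_D(d)\cup\{[i]\}$ and $[i]\notin\lambda_D(d)$. Indeed, a member $i'\sqsubseteq d$ of $[i]$ would give $i\sqsubseteq p(i)\sqcup i'\sqsubseteq d$. Every cover $d\prec d'$ has the form $d'=d\sqcup i$ with (1): take a minimal irreducible below $d'$ and not below $d$.

A *grading* of a b-domain is a map $\lambda$ from compact elements to finite sets such that $\lambda(\bot)=\emptyset$, consistent joins go to unions, and each cover adds exactly one element. A grading is strictly monotone. By considering $x\sqcup y$, it follows that
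$$x,y\text{ consistent and }\lambda(x)\subseteq\lambda(y)\ \Longrightarrow\ x\sqsubseteq y. \tag{2}$$

**Lemma 4 (tameness and gradings).** *A b-domain is tame lax prime iff it has a grading. In that case $i\leftrightarrow i'$ iff $i,i'$ are consistent and the covers $p(i)\prec i$ and $p(i')\prec i'$ add the same element.*

*Proof.* If $D$ is tame, we have just seen that $\lambda_D$ is a grading. Conversely, let $\lambda$ be a grading and let $e_i$ be the element added by $p(i)\prec i$. For consistent $i,i'$ put $p=p(i)\sqcup p(i')$. By (2), $i\leftrightarrow i'$ is equivalent to
$$\lambda(p)\cup\{e_i\}=\lambda(p)\cup\{e_{i'}\}\ne\lambda(p),$$
and hence to $e_i=e_{i'}$. So all classes are tame.

If $i\sqsubseteq\bigsqcup X$, then by compactness $e_i\in\lambda(x)$ for some compact $x$ below a member of $X$. A minimal $i'\sqsubseteq x$ with $e_i\in\lambda(i')$ is irreducible and has $e_{i'}=e_i$. Hence $i'\leftrightarrow i$. ∎

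In particular $\mathcal D(E)$, graded by the identity, is tame lax prime. It is coherent because conflict is binary. For the same reason it satisfies (I1) and (I2), since $\leftrightarrow^*$-related irreducibles add the same event. So it is weak prime.

For a lax prime domain $D$, define an ES $\mathcal E(D)$ as follows.

- The events are the tame classes.
- Two events are in conflict if no $\lambda_D(d)$ contains both.
- $X\vdash e$ if $\lambda_D(p(i))\subseteq X$ for some $i\in e$.

Following a chain of covers shows that each $\lambda_D(d)$ is a configuration. Thus $\mathcal E(D)$ is live. For weak prime $D$, this is the connected ES of [1].

**Theorem 5 (adjunction).** *The functor $\mathcal D$ from $\mathsf{ES}$ to lax prime domains has left adjoint $\mathcal E$, with unit $\lambda_D$. The unit is invertible exactly at the weak prime domains. These therefore form a reflective subcategory of the lax prime domains.*

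*Proof.* Write $\lambda=\lambda_D$. It preserves joins and $\preceq$. If $d,d'$ are consistent and $m=d\sqcap d'\prec d$, write $d=m\sqcup i$ with $p(i)\sqsubseteq m$. Then (1) holds for $i$ and $d'$, so $\lambda(d)\cap\lambda(d')=\lambda(m)$. Hence $\lambda$ is a morphism.

Let $f:D\to\mathcal D(E)$ be a morphism, and let $\varphi(i)$ be the element of $f(i)\setminus f(p(i))$, if there is one. Under (1) we have
$$f(d\sqcup i)\setminus f(d)=f(i)\setminus f(p(i)). \tag{3}$$
Indeed, $\varphi(i)\in f(d)$ would give $f(p(i))=f(i\sqcap d)=f(i)\sqcap f(d)=f(i)$, which is absurd.

Let $i,i'$ be consistent and put $p=p(i)\sqcup p(i')$. If $i\leftrightarrow i'$, then (3) with $d=p$ shows that $\varphi$ agrees on $i$ and $i'$, including definedness.

Conversely, let $\varphi(i)=\varphi(i')=e$. Then $e\notin f(p)$, so $i\not\sqsubseteq p$. Also $i'\sqsubseteq p\sqcup i$, since otherwise (3) would give $e\notin f(p\sqcup i)$. By symmetry, $i\leftrightarrow i'$.

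Thus $\varphi$ induces a partial function on classes, which is defined only on tame ones and is injective on each $\lambda(d)$. By induction on irreducibles and preservation of joins, $f(d)=\varphi(\lambda(d))$. It follows that $\varphi$ reflects conflict and identifies only equal or conflicting events. It preserves enabling, since the configuration $f(i)$ witnesses $f(p(i))\vdash\varphi(i)$.

Any ES morphism $\psi$ with $\mathcal D(\psi)\circ\lambda=f$ is injective on $\lambda(i)$, so it must agree with $\varphi$ at $[i]$. This proves the universal property.

If the unit is invertible, then $D$ is weak prime. The converse is the theorem of [1], which we verify for Definition 1. By (I1), $D$ is tame. We claim that compact $x,y$ are consistent whenever $\lambda(x)\cup\lambda(y)$ is conflict-free, and argue by induction on $|{\downarrow}x|+|{\downarrow}y|$. The case of $\bot$ is trivial. If one of the two is a join of smaller elements, use coherence. If both are irreducible, use (I2).

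By the claim and (2), $\lambda$ is an order embedding on compact elements. If $\lambda(x)\cup\{e\}$ is conflict-free and $\lambda(p(i))\subseteq\lambda(x)$ with $i\in e$, then $x\sqcup i$ exists and has image $\lambda(x)\cup\{e\}$. So all finite configurations are reached. ∎

The new class is strictly larger. The proper subsets of a three-element set form a tame domain that is not coherent. The next example shows a more substantial difference.

**Example 6 (a twisted event).** Let $F$ consist of $\emptyset$ and the sets $\{k\}$ and $\{k,k+1\}$, for $k\in\mathbb Z/4$, ordered by inclusion. Above each non-empty $A\in F$ add two elements $A^+$ and $A^-$. For $A\subset B$ put $A^s\sqsubset B^s$, except that $\{0\}^s\sqsubset\{3,0\}^{-s}$.

The result has 25 elements. It is coherent: the underlying sets of a pairwise consistent family have a union $B\in F$, and its signed members all lie below the same one of $B^\pm$. It is graded by $A\mapsto A$ and $A^\pm\mapsto A\cup\{*\}$, so it is tame lax prime.

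In a domain of configurations, opposite sides of a square of covers add the same event. Going once around the cycle, $\{0\}\prec\{0\}^+$ and $\{0\}\prec\{0\}^-$ would add the same event, which is impossible. So this is not the domain of any ES, even one with non-binary conflict.

## IV. Weak Prime Domains from Rewriting

We first reduce the problem to finding suitable labels for steps. We then construct the labels from colimits of derivations.

### A. Labellings

In this subsection we allow switches to be restricted to a symmetric, isomorphism-invariant class of commuting pairs, called *independent*. Until Section VI, all commuting pairs are independent. An *occurrence* is a step together with the derivation from $G_0$ that precedes it, called its *past*.

**Definition 7 (labelling).** A *labelling* assigns labels to occurrences so that:

- **(L1)** independent steps have the same labels as their residuals, and the steps following a switch keep their labels;
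- **(L2)** the steps of a derivation have distinct labels.

It is *faithful* if moreover:

- **(L3)** distinct steps with the same past have distinct labels;
- **(L4)** independence of two steps with the same past depends only on their labels.

We write $\lambda(x)$ for the set of labels of a derivation $x$.

Call a set $Z$ of derivations *confluent* if it is closed under prefixes and $\equiv$, and whenever $xa,xb\in Z$ with $a\ne b$, the steps $a,b$ are independent and $xa(b/a)\in Z$.

**Lemma 8 (tiling).** *Fix a labelling, and let $y,z$ belong to a confluent set $Z$. There is $y\vee z\in Z$, not depending on $Z$, with $y,z\sqsubseteq y\vee z$ and $\lambda(y\vee z)=\lambda(y)\cup\lambda(z)$. In particular, $\lambda(z)\subseteq\lambda(y)$ implies $z\sqsubseteq y$.*

*Proof.* Put $y$ and $z$ on two sides of a grid and fill its cells. Two distinct steps are completed by their residuals. Two equal steps are completed by empty sides. If one side is empty, both sides are copied across.

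By induction, all paths from the origin to a given vertex are equivalent and belong to $Z$. Let $y\vee z$ be a path to the far corner. The formula for labels follows from (L1). If $\lambda(z)\subseteq\lambda(y)$, then $y\vee z$ has the same length as $y$ by (L2), so it is equivalent to $y$. ∎

**Proposition 9 (faithful labellings).** *If $\mathcal G$ has a faithful labelling, then $\mathcal D(\mathcal G)$ is a weak prime domain.*

*Proof.* Call two labels independent if they label independent steps with a common past. Refine the label of each occurrence by recording the labels in its past that are not independent of it. The result is again a labelling, which we now use.

Let $a\neq b$ have past $x$, and suppose that their refined labels occur in one derivation, say that of $a$ first. Then $a,b$ are independent. Otherwise the refined label of $b$ would record the label of $a$. That label would then occur in $x$, contradicting (L2) for $xa$.

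Let $E$ be the set of refined labels. Put $e\# e'$ if no derivation contains both, and $X\vdash e$ if some occurrence labelled $e$ has a past $x$ with $\lambda(x)\subseteq X$. Each $\lambda(x)$ is a configuration, so $E$ is live.

By the previous paragraph, $\{x\mid\lambda(x)\subseteq X\}$ is confluent for each conflict-free $X$. Lemma 8 then shows that $\lambda$ is an order embedding of traces.

Suppose that $\lambda(y)\cup\{e\}$ is conflict-free, and that $\lambda(y)\vdash e$ is witnessed by a step $a$ with past $x$. Then $\lambda(y\vee xa)=\lambda(y)\cup\{e\}$. So $\lambda$ reaches all finite configurations, and $\mathcal D(\mathcal G)\cong\mathcal D(E)$. ∎

### B. Frames

Let $x=a_1\cdots a_n$ pass through the objects $G_0,\dots,G_n$, and let $a_t$ use the rule $L_t\leftarrow K_t\to R_t$ with context $D_t$. The colimit $C(x)$ of its spans can be built backwards, by restoring what was deleted:
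$$C_n=G_n,\qquad C_{t-1}=C_t[L_t],\qquad C(x)=C_0 .$$
Here $K_t$ is mapped through $G_t\to C_t$, and $C_{t-1}$ is also the pushout of $G_{t-1}\leftarrow D_t\to C_t$. Thus $C_n\subseteq\dots\subseteq C_0$ is a chain of subobjects. Built forwards, the same colimit satisfies $C(xa)=C(x)[R_a]$.

**Definition 10 (frame).** For an occurrence $e$ with past $x$, define subobjects $N_t\subseteq C_t$ by $N_n=D_e$ and
$$N_{t-1}=\begin{cases}N_t[L_t]&\text{if }K_t\to C_t\text{ lands in }N_t,\\ N_t&\text{otherwise.}\end{cases}$$
The *frame* of $e$ is $N_e=N_0\subseteq C(x)$.

The frame omits what $e$ deletes and, recursively, what was deleted by steps that touch omitted material.

The recursion *commutes with pushouts*. Suppose that $N_t\subseteq C_t$ is pushed out along an arrow $N_t\to N'_t$. By (A1), the same case applies to the new inclusion, and by pasting, the next pair of inclusions again forms a pushout.

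**Lemma 11 (properties of frames).**

1. *$N_e\cap C_t=N_t$. In particular, $N_e\cap G_n=D_e$.*
2. *The arrow $N_e[L_e]\to C(x)$ is in $\mathcal M$.*
3. *If $b$ commutes with $e$, then $N_{e/b}=N_e[R_b]$ inside $C(xb)=C(x)[R_b]$.*
4. *A switch in $x$ induces an isomorphism of colimits that preserves $G_0$, $G_n$, the comatches and the frame of $e$.*

*Proof.* (1) In both cases $N_{t-1}\cap C_t=N_t$, using (A1) in the first.

(2) The arrow $N_n[L_e]\to C_n$ is invertible. Each $N_{t-1}[L_e]\to C_{t-1}$ is either a pushout of $N_t[L_e]\to C_t$ or its composite with $C_t\to C_{t-1}$.

(3) Let $P=D_b\cap D_e$. The recursion for $e/b$ starts from $P[R_b]\subseteq H_b$. Its first stage gives $P[R_b][L_b]=D_e[R_b]\subseteq G_n[R_b]$, which is a pushout of $D_e\subseteq G_n$. Now use commutation with pushouts.

(4) If $a_t,a_{t+1}$ are switched, both interfaces map to $G_{t+1}$ through the common object $P$ of the switch. In either order, $C_{t-1}$ arises from $C_{t+1}$ by adding both left-hand sides. By (1), $N_{t-1}$ arises from $N_{t+1}$ by adding those whose interface lands in $N_{t+1}$. ∎

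### C. Grammars with Pushouts

Assume now that $\mathcal G$ is well-switching and that its right legs have pushouts along all arrows. Uniqueness of independence pairs enters through the following observation.

**Lemma 12 (rigidity).** *Let $K\to N$ and $K'\to N$ be arrows from the interfaces of two rules. The canonical arrow $L\to N[L]$ is the only one that becomes canonical in $N[L][R']=N[R'][L]$.*

*Proof.* Consider the derivation $N[L][L']\Rightarrow N[R'][L]\Rightarrow N[R'][R]$. Any such arrow forms an independence pair for it, together with $R'\to N[R']$. ∎

**Theorem 13 (weak prime domains from grammars).** *Let $\mathcal G$ be a well-switching grammar in an $\mathcal M$-adhesive category, whose right legs have pushouts along all arrows. Then $\mathcal D(\mathcal G)$ is a weak prime domain. Conversely, every weak prime domain arises in this way.*

*Proof.* The converse follows from the construction in [1, Sec. V-C], which gives, for each connected ES $E$, a typed graph grammar with domain $\mathcal D(E)$. Its rules merge no edges, and the isolated nodes of its left-hand sides have types that are never merged. So lifts of matches are unique, and the grammar is well-switching.

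For the direct part we construct an equivalence $\sim$ on occurrences whose classes form a faithful labelling.

A *tree* is a finite set of occurrences that contains the past of each member. Derivations are regarded as trees. A cocone over a tree $S$ is a cocone over $G_0$ and the spans of its steps. It gives a comatch to each member of $S$, and a match to each occurrence whose past lies in $S$. Call it *uniform* if $\sim$-related members get the same comatch. Let $V(S)$ be the vertex of the initial uniform cocone, whose existence is shown below.

Let $e$ have past $x\subseteq S$. We say that $S$ is *neutral for $e$* if $V(S)$ has a subobject $N_e(S)$ such that:

- $N_e$ is mapped into $N_e(S)$, and the square formed with $C(x)\to V(S)$ is a pushout;
- the comatches of the members of $S$ unrelated to steps of $x$ land in $N_e(S)$.

For occurrences $e,e'$ with pasts $x,y$, put $e\sim e'$ if they use the same rule and

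- **(a)** their matches agree in $V(x\cup y)$;
- **(b)** $x\cup y$ is neutral for both, and $N_e(x\cup y)=N_{e'}(x\cup y)$.

This is a recursive definition, as it refers to $\sim$ only on members of $x\cup y$. Assume inductively that $\sim$ is an equivalence on occurrences with pasts shorter than $n$. In Steps 1–5, trees consist of such occurrences, and $e,e',e''$ have pasts of length at most $n$.

*Step 1: existence of $V(S)$.* We have $V(\emptyset)=G_0$. Add to $S$ an occurrence $c$ whose past lies in $S$. If $c$ is related to no member of $S$, then $V(S\cup\{c\})=V(S)[R_c]$. If $c\sim c'\in S$, then by (a) their matches agree in each uniform cocone over $S$. Such a cocone therefore extends uniquely, by giving $c$ the comatch of $c'$. So $V(S\cup\{c\})=V(S)$.

*Step 2: the steps of a derivation are pairwise unrelated.* Otherwise, take the first step $c$ related to an earlier one $a_t$, and let $x$ be its past. Then $V(x)=C(x)$. By (a), the match of $a_t$ equals that of $c$, so it lands in $C_t$. Since $C_{t-1}=C_t[L_t]$, (A1) makes $K_t\to L_t$ invertible, a contradiction. In particular, $V(x)=C(x)$ for every derivation $x$.

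*Step 3: neutrality, one pushout at a time.* Enumerate $S\setminus x$ in any order compatible with pasts. By Step 1, the arrow $V(x)\to V(S)$ factors as
$$W_0\to\dots\to W_k,\qquad W_j=W_{j-1}[R_j],$$
with one pushout for each class that meets $S$ but not $x$. Put $N^0=N_e$ and, as long as $K_j\to W_{j-1}$ lands in $N^{j-1}$, put $N^j=N^{j-1}[R_j]$. We claim that $S$ is neutral for $e$ iff this process reaches $N^k$, and that then $N_e(S)=N^k$.

The "if" part is pasting of pushouts. Conversely, suppose that $N^{j-1}$ is defined and mapped into $N_e(S)$. By pushout cancellation, the inclusions $N^{j-1}\subseteq W_{j-1}$ and $N_e(S)\subseteq V(S)$ form a pushout, hence a pullback. Since $R_j$ lands in $N_e(S)$, the interface $K_j$ lands in $N^{j-1}$, and $N^j$ is mapped into $N_e(S)$. At the last stage the pullback gives $N^k=N_e(S)$.

*Step 4: three consequences.*

(i) Let $S$ be neutral for $e$, and let $T$ be a tree with $x\subseteq T\subseteq S$. Enumerating $T$ first shows that $T$ is neutral for $e$ and that $N_e(T)$ is the preimage of $N_e(S)$.

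Moreover, the match of $e$ is the only arrow $L_e\to V(T)$ that becomes the match of $e$ in $V(S)$. To see this, note that by Lemma 11(2) the arrows $N^j[L_e]\to W_j$ are in $\mathcal M$. Consecutive ones form pushouts, hence pullbacks. So an arrow $L_e\to W_{j-1}$ that becomes the match in $W_j$ lands in $N^{j-1}[L_e]$ and becomes canonical in $N^j[L_e]$. By Lemma 12 it is the match. Descend on $j$.

(ii) If $S_1,S_2$ are neutral for $e$, so is $S_1\cup S_2$. Enumerate $S_1$ first. Suppose that the current tree $T$ is neutral and that the next occurrence $c\in S_2$ produces a pushout. Let $T_0$ be the union of $x$ and the past of $c$. The comatch of $c$ lands in $N_e(S_2)$. By (i), $K_c$ lands in $N_e(T_0)$, and hence in $N_e(T)$.

(iii) If $e\sim e'$ and $S\supseteq x\cup y$ is neutral for $e'$, then $S$ is neutral for $e$ and $N_e(S)=N_{e'}(S)$. Indeed, enumerate $x\cup y$ first. By (b), the two processes coincide from there on.

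*Step 5: $\sim$ is an equivalence.* Reflexivity and symmetry are immediate. Let $e\sim e'\sim e''$ have pasts $x,y,z$, and put $S=x\cup y\cup z$. By (ii), $S$ is neutral for $e'$. By (iii), it is neutral for $e$ and $e''$, with the same subobject. So (i) gives (b) for $e,e''$. Their matches agree in $V(S)$, hence in $V(x\cup z)$ by (i). Thus $e\sim e''$, which completes the induction.

*Step 6: the classes form a faithful labelling.* Condition (L2) is Step 2. Condition (L3) follows from (a), since the last object of $x$ is a subobject of $V(x)$.

For (L1), Lemma 11(3) gives $e\sim e/b$ whenever $e$ and $b$ commute. Next, let $w,w'$ differ by a switch, and assume inductively that their corresponding steps are related. By Step 1, $V(w\cup w')=C(w)=C(w')$. This identification preserves $G_0$ and the comatches, so it is the isomorphism of Lemma 11(4). Hence corresponding steps after $w$ and $w'$ satisfy (a) and (b).

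For (L4), let $e,f$ commute after $x$, and let $e'\sim e$ and $f'\sim f$ have past $y$. In $V(x\cup y)$, the match of $f'$ equals that of $f$, so it lands in $N_e(x\cup y)=N_{e'}(x\cup y)$. By (i) and Lemma 11(1), the match of $f'$ lands in $D_{e'}$. By symmetry, $e'$ and $f'$ are parallel independent. They commute because the pushouts exist.

Proposition 9 concludes the proof. ∎

## V. Grammars in Arbitrary Adhesive Categories

We now drop the assumption on pushouts and show that exactly the tame lax prime domains arise.

### A. From Grammars to Tame Domains

Let $\mathcal G$ be a well-switching grammar in an adhesive category. We write $P[R_a,R_b]$ for $P[R_a][R_b]$, and similarly for three rules.

**Lemma 14 (cube).** *Let $a$ commute with $b$ and with $c$. If $b/a=c/a$, then $b=c$. If $b/a$ commutes with $c/a$, then $a,b,c$ span a cube whose faces are switches.*

*Proof.* The first claim is uniqueness of independence pairs. For the second we use the following fact.

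(†) *Let $K_a,K_c$ be mapped to $P$. Suppose that $P[L_c][R_a]$ exists, and that the rule of $c$ applies to it at the canonical match, with a context $Q$ in which $R_a$ lands. Then $P[R_a]$, $P[R_c]$ and $P[R_a,R_c]$ exist, and $Q=P[R_a]$.*

Indeed, the two steps from $P[L_c][L_a]$ have an independence pair. So the second is the residual of a step that commutes with the first. By uniqueness of the pair, that step has the canonical match and context $P[L_a]$. Finally, $P[L_a]\cap P[L_c]=P$ by (A1).

Now the context of $c/a$ is $(D_a\cap D_c)[R_a]$. By (A1), its preimage in $D_a$ is $D_a\cap D_c$. So the match of $b$ lands in $D_c$, and symmetrically that of $c$ lands in $D_b$. Put $P=D_a\cap D_b\cap D_c$. By (A2), $D_a\cap D_b=P[L_c]$, and likewise for the other pairs.

Let $Q$ be the intersection of the contexts of $b/a$ and $c/a$. The first of these contexts is $P[L_c][R_a]=Q[L_c]$, and $Q[R_c]$ exists. By (†), $Q=P[R_a]$, and $P[R_c]$ and $P[R_a,R_c]$ exist. Symmetrically, so do $P[R_b]$ and $P[R_a,R_b]$.

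The object $P[R_a,R_b,R_c]=Q[R_b,R_c]$ exists by hypothesis. Applying (†) to $P[R_b]$ then gives $P[R_b,R_c]$. The eight vertices of the cube are obtained from $P$ by adding either $L$ or $R$ for each of the three rules. ∎

**Lemma 15 (principal ideals are confluent).** *For each derivation $z$, the set $\{x\mid x\sqsubseteq z\}$ is confluent.*

*Proof.* For a step $a$ and a derivation $w$ with the same source, define $w\setminus a$ by
$$(aw)\setminus a=w,\qquad (bw)\setminus a=(b/a)\,\bigl(w\setminus(a/b)\bigr)\ \text{ if }a,b\text{ commute}.$$
It is undefined otherwise. When it is defined, $w\equiv a\,(w\setminus a)$.

We claim that a switch in $w$ preserves definedness and the trace of $w\setminus a$. Removing a common prefix, it suffices to compare $b(c/b)u$ with $c(b/c)u$, assuming that the operation is defined on the former. If $a\in\{b,c\}$, the results are equal. Otherwise $a/b\neq c/b$ by Lemma 14, so these two steps commute. The cube then shows that both results are defined and differ by a switch.

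It follows that $au\equiv av$ implies $u\equiv v$. Moreover, if $au\equiv bv$ with $a\ne b$, then $a,b$ commute and $b/a\sqsubseteq u$. If $xau\equiv z\equiv xbv$, cancel $x$ and apply this last fact. ∎

**Lemma 16 (no repetition).** *$\mathcal G$ has a labelling.*

*Proof.* Define the label $\ell(e)$ recursively to consist of:

- the rule of $e$;
- the preimage of $N_e$ in $G_0$;
- the pairs $(\ell(c),N^c_e)$, for those $c$ in the past of $e$ for which the preimage $N^c_e$ of $N_e$ in $R_c$ is proper.

Condition (L1) follows from Lemma 11(3) and (4).

For (L2), suppose that $x=a_1\cdots a_n$ has distinct labels and is followed by $e$, with $\ell(e)=\ell(a_t)$. Run the frame recursion from $C_t\subseteq C_{t-1}$, obtaining a subobject $N'\subseteq C(x)$ that contains $C_t$. Since the recursion commutes with pushouts, the preimage of $N'$ in $C(a_1\cdots a_{t-1})$ is $N_{a_t}$.

The equality of labels implies that $N_e$ and $N'$ have the same preimages in $G_0$ and in every $R_s$. For $s\ge t$, both preimages are the whole of $R_s$, because $\ell(a_s)$ is not recorded in $\ell(a_t)$. By (A4), whenever $G_0$ or some $R_s$ lands in $N_e\cup N'$, it lands in $N_e$.

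We show by downward induction that $C_s\subseteq N_e\cup N'$. This holds for $s=n$. If it holds for $s$, then $R_s$ lands in $N_e$. By Lemma 11(1), $K_s$ lands in $N_s$, so $L_s$ lands in $N_e$. Hence the inclusion holds for $s-1$.

Consequently $G_0$ and all the $R_s$ land in $N_e$. The forward construction of the colimit gives $N_e=C(x)$. This contradicts $N_e\cap G_n=D_e\neq G_n$. ∎

By Lemmas 8, 15 and 16, $y\vee y'$ lies below every upper bound of $y$ and $y'$, so it is their join. Moreover, $\lambda$ is injective on principal ideals, which are therefore finite. Thus $\lambda$ is a grading, and $\mathcal D(\mathcal G)$ is tame lax prime by Lemma 4.

### B. Every Tame Domain Is Generated by a Grammar

We first realise the domain by pushouts in a small category. We then place that category inside an adhesive one, using the graph description of free group actions due to Stallings [10].

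**Lemma 17 (adhesive envelope).** *Let $\mathbf C$ be a small category in which all arrows are epi and all pullbacks of representable presheaves are coproducts of representables. There are a free group $\Gamma$ and a full embedding $c\mapsto\hat c$ of $\mathbf C$ into the transitive, non-free $\Gamma$-sets with the following property. The $\Gamma$-sets whose orbits are free or isomorphic to some $\hat c$ form an adhesive full subcategory $\mathbf Y$.*

*Proof.* Let $\Gamma$ be free on the arrows of $\mathbf C$, identities included. View a presheaf $A$ with injective restriction maps as a graph on its elements, with an edge labelled $f$ from $a$ to $a\cdot f$. Each vertex has at most one incoming and one outgoing edge with each label. Attach trees so that it has exactly one of each. This gives a $\Gamma$-set $\hat A$, and equivariant maps out of $\hat A$ correspond to label-preserving graph maps out of $A$.

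The vertices of $\hat A$ with a loop labelled $\mathrm{id}_c$ are exactly the elements of $A(c)$. So $A\mapsto\hat A$ is full and faithful. Representables have injective restrictions because arrows are epi, and their graphs are connected and have loops. This defines $\hat c$.

In $\hat A$, cyclically reduced closed paths lie in $A$, and so do reduced paths with endpoints in $A$. By projecting, the same holds for $Q=A\times_C B$ inside $\hat A\times_{\hat C}\hat B$. So the latter is the disjoint union of $\hat Q$ and free orbits. Any $\Gamma$-set that maps to a free one is free. Hence $\mathbf Y$ is closed under pullbacks, and its monos are injective.

An injection of $\Gamma$-sets is the inclusion of a union of orbits. So $\mathbf Y$ is also closed under pushouts along monos, and it inherits adhesivity from $\Gamma$-sets. ∎

Let $D$ have a grading $\lambda$ with values in subsets of $E$. For a non-empty $U\subseteq\mathsf K(D)$ and $e\in E$, put
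$$\Omega_e(U)=\{\,U\cap{\uparrow}x'\mid x\prec x'\text{ adds }e,\ x\text{ is a lower bound of }U\,\}.$$

Distinct members of $\Omega_e(U)$ are disjoint. Indeed, suppose that the members given by $x\prec x'$ and $y\prec y'$ meet. Then $x'\sqcup y=x\sqcup y'$ by (2). So an element of $U$ is above $x'$ iff it is above $y'$.

Define a category $\mathbf C$ whose objects are the non-empty sets $U$ and symbols $K_e,R_e$ for $e\in E$. Its non-identity arrows are:

- one arrow $U\to V$ whenever $V\subsetneq U$;
- one arrow $r_e:K_e\to R_e$;
- one arrow $W:K_e\to U$ for each $W\in\Omega_e(U)$, whose composite with $U\to V$ is $W\cap V$;
- one arrow $R_e\to U$ if $U\in\Omega_e(U)$, whose composite with $r_e$ is $U$.

**Lemma 18 (properties of $\mathbf C$).** *The category $\mathbf C$ satisfies the hypotheses of Lemma 17. The pushout of $r_e$ and $W:K_e\to U$ is $W$ if $W\neq\emptyset$, and otherwise this span has no cocone. The pushout of $r_e$ and $\mathrm{id}_{K_e}$, or of $r_e$ and itself, is $R_e$.*

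*Proof.* There is at most one arrow from $U$ or $R_e$ to any object, so all arrows are epi. The cocones of $r_e$ and $W$ are the non-empty $V\subseteq U$ with $W\cap V=V$. The claims on pushouts follow.

A presheaf with injective restrictions that has elements only at the objects $K_e,R_e$ is a coproduct of representables. This settles all pullbacks except those of two sets $U,V$.

In that case, the representable of $U\cup V$ embeds in the pullback, because a subset of $U\cup V$ is determined by its intersections with $U$ and $V$. The image contains all elements at set objects. It also contains every element at $R_e$ whose restriction it contains, since $W\cap U=U$ and $W\cap V=V$ force $W=U\cup V$. So the complement is a subpresheaf of the kind just considered. ∎

**Theorem 19 (domains of adhesive grammars).** *The domains $\mathcal D(\mathcal G)$ of well-switching grammars in adhesive categories are, up to isomorphism, exactly the tame lax prime domains.*

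*Proof.* One direction was proved in Section V-A. For the other, take $D$, $\mathbf C$ and $\mathbf Y$ as above, and work in the adhesive category $\mathbf Y\times\mathbf{Set}^E$. We think of the second component as a set of $E$-coloured tokens.

The rule for $e$ deletes a token of colour $e$, and acts on $\mathbf Y$ by the span $\hat K_e\leftarrow\hat K_e\to\hat R_e$. The start object consists of $\widehat{\mathsf K(D)}$ and one token of each colour.

A match in $\mathbf Y$ selects an orbit $\hat c$ and an arrow $K_e\to c$. Any cocone sends $\hat c$ and $\hat R_e$ into a single non-free orbit. By Lemma 18, the pushout exists whenever there is a cocone, and it replaces $\hat c$ by the pushout in $\mathbf C$.

We check well-switching. On tokens the rules are linear, so only $\mathbf Y$ matters. A lift of the second match is clearly unique unless it lies in the orbit rewritten by the first step. If that orbit is $\hat K_e$ or $\hat R_e$, there is only one possible lift. If it is $\hat U$, rewritten to $\hat W$, then two lifts are members of some $\Omega_{e'}(U)$ with the same intersection with $W$. This intersection is non-empty because the second step exists, so the two lifts are equal. The pushouts needed for commutation exist because the result of the second step provides a cocone.

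It remains to compute the domain. Consider a state consisting of ${\uparrow}x$ and the tokens $E\setminus\lambda(x)$. The start object has this form, with $x=\bot$. For $e\notin\lambda(x)$, the non-empty members of $\Omega_e({\uparrow}x)$ are the sets ${\uparrow}x'$ for the covers $x\prec x'$ that add $e$. So derivations are exactly the chains of covers from $\bot$.

Two distinct steps $x\prec x'$ and $x\prec x''$ commute iff $x',x''$ are consistent, and their square ends at $x'\sqcup x''$. By induction on $|\lambda(z)\setminus\lambda(x)|$, any two chains of covers from $x$ to $z$ are therefore equivalent. Hence the poset of traces is $\mathsf K(D)$. ∎

Together with Example 6, this gives a well-switching grammar in an adhesive category whose domain is not that of any event structure. So the assumption on pushouts in Theorem 13 cannot be removed. Theorem 5 still assigns a universal event structure to such a grammar and, by tameness, its unit maps each step to one new event.

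## VI. Beyond Well-Switching

For arbitrary left-linear graph rules, [1] allows a switch when the independence pair is unique both before and after it, and states that the resulting domain is weak prime. This fails when edges can be merged.

**Example 20 (merging edges).** The start graph has four nodes $u_1,v_1,u_2,v_2$ of one type. For $k=1,2$ it has two edges from $u_k$ to $v_k$: an edge $x_k$ of type $\alpha$, and an edge of type $\beta_k$. There are four rules, each of which also deletes its own token node from the start graph.

- For $k=1,2$, rule $b_k$ merges the endpoints of a $\beta_k$-edge.
- Rule $m$ merges two $\alpha$-edges, which are disjoint in its left-hand side. We always match it to $(x_1,x_2)$.
- Rule $t$ reads an $\alpha$-loop. We write $t_k$ for its application to $x_k$ before $m$.

Then
$$b_1b_2t_1m\equiv b_1t_1b_2m\equiv b_1t_1mb_2\equiv b_1mtb_2\equiv b_1mb_2t\equiv b_1b_2mt .$$
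All independence pairs involved are unique. Lifts are determined by edges and tokens, and only $m$ merges edges. The pair $mt$ is switched only after $b_1$ alone, when $x_1$ is the only $\alpha$-loop.

Symmetrically, $b_1b_2t_2m\equiv b_1b_2mt$. The traces $b_1b_2t_1$ and $b_1b_2t_2$ differ, since switches that do not involve $m$ preserve the edge that is read. Together with $b_1b_2m$, they give three elements strictly inside an interval of length two. In a domain of configurations there are at most two.

The problem is that a lift may be unique by accident, and cease to be so after an independent fusion. We therefore require uniqueness element by element.

Work in a presheaf category. For each rule fix a set of elements of $L$, called *anchors*, that generates $L$ and contains all deleted elements. Call parallel independent steps $a,b$ *firmly independent* if $D_a\to H_a$ identifies the image of no anchor of $b$ with another element, and vice versa.

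For graphs, take as anchors the edges, the isolated nodes and the deleted nodes. If no rule merges edges, a lift is unique exactly when the isolated nodes have unique preimages. In that case the firm switches are precisely those of [1].

**Theorem 21 (all left-linear rules).** *For every grammar over a presheaf category, the traces for firm independence generate a weak prime domain.*

*Proof.* We construct a faithful labelling. Along a derivation, give each element $v$ a non-empty set $\nu(v)$ of *names*. Initially $\nu(v)=\{v\}$. A step with match $m$ gets the label $\ell$ consisting of its rule and the sets $\ell_z=\nu(m(z))$, for $z$ an anchor. After the step, an element in the image of the context gets the union of the names of its preimages. The element created from $\rho\in R\setminus r(K)$ gets the name $(\ell,\rho)$.

As long as labels are distinct, each name is issued once. The name sets of current and deleted elements are then pairwise disjoint. Every earlier label contains the name set of a deleted element, whereas a new label contains only those of current elements. This proves (L2) by induction.

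Condition (L3) holds because anchors generate $L$. A firm switch does not change the names of the images of anchors, and both orders give the same names on $P[R_a,R_b]$. This proves (L1).

For (L4) we define two operations, by simultaneous recursion on the nesting of names and labels:

- a name $n\cdot f$, such that $n\in\nu(v)$ implies $n\cdot f\in\nu(v\cdot f)$ in every derivation;
- for $z\in L$, a name $n(\ell,z)$ that belongs to $\nu(m(z))$ at every occurrence labelled $\ell$.

On initial names use the restriction maps of $G_0$. For $n(\ell,z)$, choose an anchor $z_0$ with $z=z_0\cdot f$ and a name $n\in\ell_{z_0}$, and take $n\cdot f$. For $(\ell,\rho)\cdot f$, take $(\ell,\rho\cdot f)$ if $\rho\cdot f\notin r(K)$. Otherwise choose $k$ with $r(k)=\rho\cdot f$ and take $n(\ell,l(k))$. The first property holds when a name is issued. It persists because contexts are subpresheaves and the arrows $D_a\to H_a$ are natural.

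Now let $a,b$ have the same past, with labels $\ell,\ell'$ and matches $m,m'$. For an anchor $z$ of $a$ and any $z'\in L_b$, disjointness of name sets gives
$$m'(z')=m(z)\iff n(\ell',z')\in\ell_z .$$
So the labels determine whether $b$ uses an element deleted by $a$. They also determine whether $b$ merges $m(z)$ with another element. Indeed, this happens iff there are $k,k'\in K_b$ with $r(k)=r(k')$ and $m'(l(k))=m(z)\ne m'(l(k'))$. By symmetry (L4) holds, and Proposition 9 applies. ∎

## VII. Conclusions and Related Work

For well-switching grammars we have obtained two exact descriptions. The trace domains are the weak prime domains when right legs have all pushouts, and the tame lax prime domains in arbitrary adhesive categories. The adjunction of Theorem 5 relates both classes to event structures. All rules were assumed to be consuming. Theorem 19 uses (A4), and we do not claim it for all $\mathcal M$-adhesive categories.

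The closest earlier results are those of [1], [2] for graphs and those of [3] for switching in $\mathcal M$-adhesive categories. Example 20 concerns the statement in [1]. As we recall, [2] restricts the rules so that edges are not merged and left-hand sides have no isolated nodes. Such grammars are well-switching, so they fall under Theorem 13 and are unaffected by the example. The role of pushouts in the Church–Rosser property for left-linear rules was studied in [7]. A different operational model for disjunctive causes, based on Petri nets with persistence, appears in [14].

Several of our tools are adaptations of known ones. Colimits of derivations are used as processes for linear rules in [6]. Proposition 9 is a variant of Stark's passage from trace automata to event structures [8], and Lemmas 8 and 15 follow the usual calculus of residuals [9]. A graded principal ideal is the lattice of feasible sets of an antimatroid. Example 6 violates the interval axiom (R) of Winskel and Droste [11]. Geometrically it is a self-osculating hyperplane in the sense of Haglund and Wise [12], a notion applied to prime event structures by Chalopin and Chepoi [13]. In these terms, Theorem 13 shows that pushouts exclude such hyperplanes, while Theorem 19 shows that adhesivity alone does not.
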